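\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ter}[thm]{Terminology}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\EE}{\mathbb E}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\Four}{\mathcal F}
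\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\KK}{\mathbf K'}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\title{The $K$-theory of algebraic tori via the norm map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an algebraic torus over a field, with character lattice $\Lambda$. Bai, Carmeli, Juran and Riedel identified the algebraic $K$-theory of $T$ with the Galois-equivariant homology of $\Lambda_\RR/\Lambda$, by proving that a Fourier transform $\KGL[B\Lambda]\to\KGL^T$ is an equivalence of motivic $\EE_\infty$-rings. We give a short proof of both statements. Induction on the splitting field allows us to discard everything that is transferred from a larger field. Once this is done, the norm map $R_{E/F}\Gm\to\Gm$ induces an equivalence on equivariant $K$-theory, and the theorem reduces to Quillen's computation for split tori.
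\end{abstract}

\tableofcontents

\section{Introduction}

For a regular scheme $X$, Quillen \cite{Qui73} proved that
\[ K(X\times\Gm)\simeq K(X)\oplus\Sigma K(X). \]
It follows that the $K$-theory of a split torus of rank $r$ over a field $F$ is the homology of $(S^1)^r$ with coefficients in $K(F)$. Bai, Carmeli, Juran and Riedel \cite{BCJR} extended this description to all tori. The purpose of this paper is to give a simpler proof of their theorem.

\begin{ter}
Let $T$ be a torus over $F$, split by a finite Galois extension $E/F$ with group $G$. Its \emph{character lattice} is the $G$-module $\Lambda=\Hom(T_E,\mathbb G_{m,E})$. Following \cite{BCJR}, the compact Lie group with $G$-action
\[ \fT=\Lambda_\RR/\Lambda \]
is called the \emph{topological mirror} of $T$. For a smooth $F$-scheme $X$, we write $K_G(X)$ for the genuine $G$-spectrum with fixed points $K_G(X)^H=K(X_{E^H})$; the definition is recalled in Section~\ref{sec:equivariant}.
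\end{ter}

\begin{thmx}[\cite{BCJR}; Theorem~\ref{thm:equivariant} below]\label{thm:A}
There is a natural equivalence
\[ K_G(F)\otimes\Sigma^\infty_+\fT\xrightarrow{\ \sim\ }K_G(T) \]
of $\EE_\infty$-algebras over $K_G(F)$ in genuine $G$-spectra. In particular, there is a natural isomorphism of graded rings $H^G_*(\fT;K_G(F))\cong K_*(T)$. The same holds with $G$ replaced by the absolute Galois group of $F$.
\end{thmx}

In degree zero this contains the presentation of $K_0(T)$ found by Merkurjev and Panin \cite{MP97}, as explained in \cite[\S5.3]{BCJR}.

\subsection*{The motivic statement and its proof}

Theorem~\ref{thm:A} comes from a statement in the stable motivic category $\SH(F)$. View $\Lambda$ as an \'etale sheaf, and let $B\Lambda$ be its stack of torsors. A $\Lambda$-torsor on $X$ determines a line bundle on $X\times T$. This defines a map $\Four_T$, the \emph{motivic Fourier transform}, from the $\KGL$-homology of $B\Lambda$ to the $\KGL$-cohomology of $T$.

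\begin{thmx}[\cite{BCJR}; Theorem~\ref{thm:main} below]\label{thm:B}
For every torus $T$ over a field $F$, the map
\[ \Four_T\colon\KGL[B\Lambda]\longrightarrow\KGL^T \]
is an equivalence of $\EE_\infty$-algebras over $\KGL$ in $\SH(F)$.
\end{thmx}

The proof in \cite{BCJR} constructs $\Four_T$ by parametrized category theory and writes both sides as relative tensor products. For the target this requires an Eilenberg--Moore formula for classifying stacks of tori. That formula is obtained from the six operations on stacks and a double induction showing that a certain equivariant motive is Artin--Tate.

We argue instead by induction on $[E:F]$. We may then assume the theorem over every field $L$ with $F\subsetneq L\subseteq E$. It remains to prove it \emph{modulo transfers}, that is, in the quotient of $\SH(F)$ by everything pushed forward from such an $L$.

In this quotient the source of $\Four_T$ sees only the fixed locus $\fT^G$. This locus is a disjoint union, indexed by $H^1(G,\Lambda)$, of copies of the mirror of the maximal split quotient $T_0$ of $T$. So we need the corresponding decomposition of the target.

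\begin{prop}[Proposition~\ref{prop:key}]\label{prop:intro-key}
Modulo transfers, $\KGL^T$ is a free $\KGL^{T_0}$-module on the line bundles attached to the elements of $H^1(G,\Lambda)$.
\end{prop}

The geometric input is a property of the Weil restriction $R_{E/F}\Gm$.

\begin{prop}[Proposition~\ref{prop:norm}]\label{prop:intro-norm}
Modulo transfers, the norm $R_{E/F}\Gm\to\Gm$ induces an equivalence on $K$-theory, equivariantly for any torus acting by translations.
\end{prop}

The reason is that the complement of $R_{E/F}\Gm$ in $R_{E/F}\Aff^1$ is a union of coordinate hyperplanes, and the origin is its only Galois-stable stratum. To deduce Proposition~\ref{prop:intro-key}, we write $T$ as a quotient of a power of $R_{E/F}\Gm$ and replace each factor by $\Gm$. What is left is the equivariant $K$-theory of a split torus, which can be read off from a grading.

Several ingredients come from earlier work. The presentation of $T$ as such a quotient and the stratification by coordinate subspaces are used in \cite{MP97} and \cite{BCJR}. The comparison map, the computation of the fixed points of $\fT$, the decomposition of equivariant sheaves by characters, and the passage from Theorem~\ref{thm:B} to Theorem~\ref{thm:A} follow \cite{BCJR}; we prove what we need of them. Discarding transfers is the classical method of isotropy separation and geometric fixed points \cite[Ch.~II]{LMS86}. It has motivic versions in the work of Bachmann \cite{Bac17} and Vishik \cite{Vis22}, and Chan and Vogeli \cite{CV24} computed the geometric fixed points of $K_G(F)$ for finite fields. Our contribution is to apply this method to tori, through Propositions~\ref{prop:intro-key} and~\ref{prop:intro-norm}. No result of \cite{BCJR} is assumed. We do not reprove their Eilenberg--Moore formula or construct their Fourier transform for more general sheaves, since neither is needed.

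\subsection*{Outline}
Section~\ref{sec:prelim} lists the standard results we use and defines equivalences modulo transfers. Section~\ref{sec:fourier} constructs $\Four_T$, describes its source and treats split tori. Section~\ref{sec:main} proves Theorem~\ref{thm:B}, and Section~\ref{sec:equivariant} deduces Theorem~\ref{thm:A}.

\subsection*{Conventions}
\begin{enumerate}
\item The field $F$ is arbitrary. Schemes are separated and of finite type over $F$, products are taken over $F$, and $\Sm_F$ is the category of smooth schemes.
\item We work with $\infty$-categories, and commutative algebra means $\EE_\infty$-algebra.
\item Presheaves on $\Sm_F$ are required to take finite disjoint unions to products. Their colimits are therefore computed sectionwise on connected schemes.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We first recall how to describe $\KGL$-modules by presheaves. We then use Thomason's theorems to regard equivariant $K$-theory as a $\KGL$-module, and finally introduce the quotient of $\SH(F)$ in which the proof takes place.

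\subsection{Modules over motivic \texorpdfstring{$K$}{K}-theory}

Let $\KGL\in\SH(F)$ be the commutative algebra representing algebraic $K$-theory. For a presheaf of spaces $A$ on $\Sm_F$, put $\KGL[A]=\KGL\otimes\Sigma^\infty_+A$. The functor $\KGL[-]$ is symmetric monoidal and preserves colimits. A $\KGL$-module $M$ has an underlying presheaf of spectra $M(X)=\map_{\KGL}(\KGL[X],M)$, and $M\mapsto\Omega^\infty M(-)$ is right adjoint to $\KGL[-]$. For $Z\in\Sm_F$, the commutative $\KGL$-algebra $\KGL^Z$ has underlying presheaf $X\mapsto K(X\times Z)$.

We use two standard facts.
\begin{enumerate}
\item[(M1)] Passing to the underlying presheaf identifies $\KGL$-modules with those presheaves of modules over $K(-)$ that satisfy Nisnevich descent, $\Aff^1$-invariance, and the projective bundle formula $M(X)^{\oplus2}\simeq M(X\times\PP^1)$. This is \cite[Prop.~3.2]{Hoy20} applied to the Bott element; see also \cite[\S5]{Hoy20}. In particular, direct sums and cofibers of $\KGL$-modules are computed sectionwise.
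\item[(M2)] Let $L/F$ be finite separable, with structure map $f\colon\Spec L\to\Spec F$. Then the left and right adjoints of $f^*\colon\SH(F)\to\SH(L)$ agree: $f_\sharp\simeq f_*$ \cite[Thm.~6.9]{Hoy17}.
\end{enumerate}
On underlying presheaves, $f^*$ is restriction to $\Sm_L$, and $(f_*M)(X)=M(X_L)$.

\subsection{Equivariant coherent sheaves}

Let a torus $S$ act on a scheme $Z$, which may be singular. For $X\in\Sm_F$ with the trivial action, set
\[ \KK_S(Z)(X)=K\bigl(D^b_{\mathrm{coh}}([X\times Z/S])\bigr). \]
By the theorem of the heart \cite{Bar15}, this is Quillen's $K$-theory of the abelian category of $S$-equivariant coherent sheaves on $X\times Z$. Morphisms in $\Sm_F$ have finite Tor-dimension, and $Z$ is flat over $F$. Hence derived pullback and the action of $\Perf(X)$ make $\KK_S(Z)$ a presheaf of $K$-modules. Flat pullback and finite pushforward in $Z$ are $\Perf(X)$-linear and commute with derived pullback in $X$, so they give maps of such presheaves. These maps have the following properties.
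\begin{enumerate}
\item[(K1)] \emph{Localization} \cite[Thm.~2.7]{Tho87}. An invariant closed subscheme $Z'\subseteq Z$ gives a cofiber sequence
\[ \KK_S(Z')\to\KK_S(Z)\to\KK_S(Z\setminus Z'), \]
compatible with flat pullback.
\item[(K2)] \emph{Homotopy invariance} \cite[Thm.~4.1]{Tho87}. If $V$ is a linear representation of $S$, pullback is an equivalence $\KK_S(Z)\simeq\KK_S(Z\times V)$.
\item[(K3)] \emph{Additivity} \cite[\S3]{Qui73}. An equivariant coherent sheaf $\cA$ on a scheme $Y$ with $S$-action gives a map $-\boxtimes\cA\colon\KK_S(Z)\to\KK_S(Z\times Y)$. Its homotopy class is additive in short exact sequences of $\cA$.
\end{enumerate}

Thomason's localization and homotopy invariance theorems, applied in the variable $X$, show that $\KK_S(Z)$ satisfies Nisnevich descent and $\Aff^1$-invariance. It also satisfies the projective bundle formula \cite[Thm.~3.1]{Tho87}. By (M1), we may therefore regard $\KK_S(Z)$ as a $\KGL$-module, and (K1)--(K3) as statements about $\KGL$-modules. When $S$ is trivial we omit it from the notation. For smooth $Z$ we have $\KK(Z)=\KGL^Z$.

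\subsection{Equivalences modulo transfers}

Fix a finite Galois extension $E/F$ with group $G$. For an intermediate field $L$, write $f_L\colon\Spec L\to\Spec F$ for the structure map.

\begin{defn}
An object of $\SH(F)$ is \emph{negligible} if it lies in the localizing subcategory generated by the objects $f_{L*}M$, for $F\subsetneq L\subseteq E$ and $M\in\SH(L)$. A map is an \emph{equivalence modulo transfers} if its cofiber is negligible.
\end{defn}

Equivalently, the map becomes invertible in the Verdier quotient by the negligible objects. So these maps satisfy two-out-of-three. Moreover, adding a map that factors through a negligible object does not affect this property.

\begin{lem}\label{lem:negligible}
\leavevmode
\begin{enumerate}
\item For $F\subsetneq L\subseteq E$, the object $\KGL[\Spec L]$ is negligible.
\item Let $Y$ be a finite \'etale scheme, split by $E$, with $Y(F)=\emptyset$. If $Z$ admits an $S$-invariant map to $Y$, then $\KK_S(Z)$ is negligible.
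\item Let $\phi$ be an equivalence modulo transfers. If $f_L^*\phi$ is an equivalence whenever $F\subsetneq L\subseteq E$, then $\phi$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (M2), $\KGL[\Spec L]=f_{L\sharp}f_L^*\KGL\simeq f_{L*}f_L^*\KGL$.

(2) We may assume $Y=\Spec L$ with $F\subsetneq L\subseteq E$. Then $Z$ is an $L$-scheme with an action of $S_L$, and $X\times Z=X_L\times_LZ$. Thus $\KK_S(Z)$ is the pushforward of the $\KGL$-module $\KK_{S_L}(Z)$ over $L$.

(3) Let $C$ be the cofiber of $\phi$. By (M2), $\map(f_{L*}M,C)\simeq\map(M,f_L^*C)=0$. Hence $\map(A,C)=0$ for every negligible $A$. Taking $A=C$ gives $C=0$.
\end{proof}

\section{The Fourier transform of a torus}\label{sec:fourier}

From now on $T$ is a torus split by $E$, with character lattice $\Lambda$ and mirror $\fT$. We write $T_0$ for the split torus with character lattice $\Lambda_0=\Lambda^G$, and $\rho\colon T\to T_0$ for the quotient map. In this section we define $\Four_T$, express its source in terms of $\fT$, and check that it is an equivalence when $T$ is split.

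\subsection{Line bundles from torsors}

\begin{cons}\label{cons:fourier}
For $X\in\Sm_F$, let $B\Lambda(X)$ be the symmetric monoidal groupoid of \'etale $\Lambda$-torsors on $X$. The scheme $X\times T$ is the relative spectrum of the \'etale sheaf of group algebras $\cO_X[\Lambda]$. If $\tau$ is a $\Lambda$-torsor, the free $\cO_X$-module $\cO_X[\tau]$ is an invertible $\cO_X[\Lambda]$-module. It therefore defines a line bundle $\cL_\tau$ on $X\times T$.

The functor $\tau\mapsto\cL_\tau$ is symmetric monoidal and natural in $X$. Taking classes in $K$-theory gives a map of presheaves of $\EE_\infty$-monoids
\begin{equation}\label{eq:poincare}
B\Lambda(X)\longrightarrow\Pic(X\times T)\longrightarrow\Omega^\infty K(X\times T).
\end{equation}
Here $\Pic$ denotes the groupoid of line bundles, and the last term carries its multiplicative structure. The \emph{motivic Fourier transform} is the adjoint map of commutative $\KGL$-algebras
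\[ \Four_T\colon\KGL[B\Lambda]\longrightarrow\KGL^T. \]
\end{cons}

This map is natural in $T$. Restricting \eqref{eq:poincare} to $\Sm_L$ shows that $f_L^*\Four_T=\Four_{T_L}$.

\begin{rem}
This is the map considered in \cite[\S3.3]{BCJR}. There it is defined as an assembly map followed by the $K$-theory of a categorical Fourier transform. The assembly map sends a section $\tau$ of $B\Lambda$ to the class of the corresponding invertible object of a categorical group algebra. The categorical transform sends that object to the line bundle given by the evaluation pairing $B\Lambda\times T\to B\Gm$, which is $\cL_\tau$. So their map is also adjoint to \eqref{eq:poincare}. The opposite convention for the line bundle of a $\Gm$-torsor would only compose it with the inversion of $T$.
\end{rem}

\subsection{The source of the Fourier transform}

For a $G$-space $Y$, define a presheaf $cY$ on $\Sm_F$ by
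\[ (cY)(X)=\Map_G(\pi_0(X_E),Y). \]
If $X$ is connected, then $\pi_0(X_E)\cong G/H$ for some $H$, and $(cY)(X)=Y^H$. Hence $c$ preserves colimits and finite products. By Galois theory, $c(G/H)$ is represented by $\Spec E^H$. So $c$ is the colimit-preserving extension of the Galois correspondence.

For a subgroup $H\subseteq G$, the vanishing of $H^1(H,\Lambda_\RR)$ gives an exact sequence
\begin{equation}\label{eq:fixed}
0\longrightarrow\Lambda_\RR^H/\Lambda^H\longrightarrow\fT^H\longrightarrow H^1(H,\Lambda)\longrightarrow0,
\end{equation}
as in \cite[\S5.1]{BCJR}. The last group is finite. The map to it sends a point to the class of its fiber under the covering $\Lambda_\RR\to\fT$.

\begin{lem}\label{lem:mirror}
There is an equivalence $c\fT\simeq B\Lambda$ of presheaves of $\EE_\infty$-monoids, natural in $\Lambda$.
\end{lem}

\begin{proof}
A connected normal scheme has $H^1_{\text{\'et}}(-,\ZZ)=0$. Indeed, the constant sheaf $\ZZ$ is the direct image of its restriction to the generic point, and a profinite group has no nonzero continuous homomorphism to $\ZZ$. Thus $\Lambda$-torsors on $X_E$ are the same as $\Lambda$-torsors on the finite set $\pi_0(X_E)$. By Galois descent, $B\Lambda(X)$ is the groupoid of $G$-equivariant $\Lambda$-torsors on $\pi_0(X_E)$.

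Pulling back the covering $\Lambda_\RR\to\fT$ therefore defines a symmetric monoidal functor from the fundamental groupoid of $(c\fT)(X)$ to $B\Lambda(X)$, naturally in $X$ and $\Lambda$. Suppose that $\pi_0(X_E)=G/H$. Then $B\Lambda(X)$ has $\pi_0=H^1(H,\Lambda)$ and $\pi_1=\Lambda^H$. By \eqref{eq:fixed}, the space $(c\fT)(X)=\fT^H$ is a disjoint union of tori, and our functor is an isomorphism on $\pi_0$ and on $\pi_1$ at the identity. Both sides are grouplike, so it is an equivalence.
\end{proof}

For each $\xi\in H^1(G,\Lambda)$, choose a point $x_\xi\in\fT^G$ mapping to $\xi$. Let $\tau_\xi\in B\Lambda(F)$ be the corresponding torsor, and let $\cL_\xi=\cL_{\tau_\xi}$ be its line bundle on $T$. Write $\iota\colon B\Lambda_0\to B\Lambda$ for the map induced by the inclusion of lattices.

\begin{cor}\label{cor:source}
The maps $\tau\mapsto\tau_\xi+\iota(\tau)$ induce an equivalence modulo transfers
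\[ \alpha\colon\bigoplus_{\xi\in H^1(G,\Lambda)}\KGL[B\Lambda_0]\longrightarrow\KGL[B\Lambda]. \]
\end{cor}

\begin{proof}
By \eqref{eq:fixed}, $\fT^G$ is the disjoint union of the translates by the $x_\xi$ of the mirror of $T_0$. Lemma~\ref{lem:mirror} thus identifies $\alpha$ with $\KGL[c(\fT^G)]\to\KGL[c\fT]$.

As a compact smooth $G$-manifold, $\fT$ is a finite $G$-CW complex \cite{Ill78}. It is obtained from $\fT^G$ by attaching cells $G/H\times D^k$ with $H\ne G$. So the cofiber of $\alpha$ is a finite extension of objects $\Sigma^k\KGL[\Spec E^H]$ with $E^H\neq F$. These are negligible by Lemma~\ref{lem:negligible}(1).
\end{proof}

\subsection{Split tori}

\begin{lem}\label{lem:split}
If $T$ is split, then $\Four_T$ is an equivalence.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_s$ be a basis of $\Lambda$. By Lemma~\ref{lem:mirror} with $E=F$, the presheaf $B\Lambda$ is constant on connected schemes, with value $(S^1)^s$. So $\KGL[B\Lambda]$ is a free $\KGL$-module on the products $\sigma_{j_1}\cdots\sigma_{j_k}$ with $j_1<\dots<j_k$, where $\sigma_j$ is the degree one class of the $j$-th circle. That circle is the automorphism $t_j$ of the trivial torsor, which acts on $\cO_T$ as multiplication by $t_j$. Hence $\Four_T(\sigma_j)=\{t_j\}\in K_1(T)$.

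For regular $Y$, the fundamental theorem says that $K_*(Y\times\Gm)$ is free over $K_*(Y)$ on $1$ and $\{t\}$; see \cite[\S6, Thm.~8]{Qui73} and \cite[Thm.~6.6]{TT90}. Applying it $s$ times shows that the products $\{t_{j_1}\}\cdots\{t_{j_k}\}$ form a basis of $K_*(X\times T)$ over $K_*(X)$ for every $X\in\Sm_F$. Since $\Four_T$ is multiplicative, it is an equivalence.
\end{proof}

\section{Tori modulo transfers}\label{sec:main}

We begin by stating the counterpart of Corollary~\ref{cor:source} for the target of $\Four_T$ and deducing the main theorem from it. Its proof occupies the other two subsections.

\subsection{The induction on the splitting field}

\begin{prop}\label{prop:key}
The map
\[ \beta\colon\bigoplus_{\xi\in H^1(G,\Lambda)}\KGL^{T_0}\longrightarrow\KGL^T, \]
given on the summand $\xi$ by $\cA\mapsto\cL_\xi\otimes\rho^*\cA$, is an equivalence modulo transfers.
\end{prop}

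\begin{thm}\label{thm:main}
For every torus $T$ over a field $F$, the map $\Four_T\colon\KGL[B\Lambda]\to\KGL^T$ is an equivalence of commutative $\KGL$-algebras.
\end{thm}

\begin{proof}
We use induction on the degree of a Galois splitting field $E/F$, for all base fields at once. If $F\subsetneq L\subseteq E$, then $T_L$ is split by the Galois extension $E/L$ of smaller degree. So $f_L^*\Four_T=\Four_{T_L}$ is an equivalence. By Lemma~\ref{lem:negligible}(3), it suffices to show that $\Four_T$ is an equivalence modulo transfers.

For a $\Lambda_0$-torsor $\tau$ there is a natural isomorphism $\cL_{\tau_\xi+\iota(\tau)}\cong\cL_\xi\otimes\rho^*\cL_\tau$. By adjunction, the square
\[
\begin{tikzcd}
\bigoplus_\xi\KGL[B\Lambda_0]\ar[r,"\alpha"]\ar[d,"\bigoplus\Four_{T_0}"']&\KGL[B\Lambda]\ar[d,"\Four_T"]\\
\bigoplus_\xi\KGL^{T_0}\ar[r,"\beta"]&\KGL^T
\end{tikzcd}
\]
commutes. The left map is an equivalence by Lemma~\ref{lem:split}. The horizontal maps are equivalences modulo transfers by Corollary~\ref{cor:source} and Proposition~\ref{prop:key}. Hence so is $\Four_T$.
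\end{proof}

\subsection{The norm map}

Let $R=R_{E/F}\Gm$, and let $N\colon R\to\Gm$ be the norm. Given a homomorphism of tori $S\to R$, we let $S$ act on $R$ by translation and on $\Gm$ through $N$.

\begin{prop}\label{prop:norm}
For every scheme $Z$ with an action of $S$, the pullback
\[ N^*\colon\KK_S(Z\times\Gm)\longrightarrow\KK_S(Z\times R) \]
is an equivalence modulo transfers.
\end{prop}

\begin{proof}
Put $V=R_{E/F}\Aff^1$, so that $V_E=\Spec E[x_g:g\in G]$. The group $G$ permutes the variables by translation, and $S_E$ acts diagonally. The norm extends to the flat equivariant map $N=\prod_gx_g\colon V\to\Aff^1$. Let $D=N^{-1}(0)$, so that $R=V\setminus D$. By (K1), pullback along $N$ gives a map of cofiber sequences
\[
\begin{tikzcd}
\KK_S(Z)\ar[r]\ar[d,"p^*"]&\KK_S(Z\times\Aff^1)\ar[r]\ar[d]&\KK_S(Z\times\Gm)\ar[d,"N^*"]\\
\KK_S(Z\times D)\ar[r]&\KK_S(Z\times V)\ar[r]&\KK_S(Z\times R),
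\end{tikzcd}
\]
where $p\colon Z\times D\to Z$ is the projection. The middle map is an equivalence by (K2). It remains to show that $p^*$ is an equivalence modulo transfers. We compare it with the pushforward $i_*$ along the inclusion $i\colon Z\times\{0\}\to Z\times D$.

Let $n=|G|$. For $1\le k\le n$, let $I_k$ be the ideal spanned by the monomials in which at least $k$ distinct variables occur. It is stable under $G$ and $S_E$, so it defines an invariant closed subscheme $D_k\subseteq V$. We have
\[ \{0\}=D_1\subseteq D_2\subseteq\dots\subseteq D_n=D. \]

For $0<k<n$, let $A_k$ be the $F$-scheme obtained by Galois descent from the disjoint union of coordinate subspaces
\[ \coprod_{J\subseteq G,\ |J|=k}\Spec E[x_g:g\in J]. \]
It has a finite equivariant map $\nu_k\colon A_k\to D$. It also has an $S$-invariant map to the finite \'etale scheme corresponding to the $G$-set of $k$-element subsets of $G$. No such subset is stable under translation by $G$, so that scheme has no $F$-point. By Lemma~\ref{lem:negligible}(2),
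\begin{equation}\label{eq:strata}
\KK_S(Z\times U)\text{ is negligible for every invariant open subscheme }U\subseteq A_k.
\end{equation}

We use this twice. Write $x_J=\prod_{g\in J}x_g$. First, the stratum $D_{k+1}\setminus D_k$ consists of the points with exactly $k$ nonzero coordinates. It is isomorphic to the open subscheme of $A_k$ given by $x_J\ne0$ on the component indexed by $J$. So (K1) and \eqref{eq:strata} show that $i_*$ is an equivalence modulo transfers.

Second, over $E$ we have
\[ I_k/I_{k+1}=\bigoplus_{|J|=k}x_J\cdot E[x_g:g\in J]. \]
Thus $I_k/I_{k+1}=\nu_{k*}\cB_k$ for an equivariant ideal sheaf $\cB_k$ on $A_k$. Now $p^*=-\boxtimes\cO_D$ and $i_*=-\boxtimes\cO_{D_1}$. Applying (K3) to the filtration of $\cO_D$ by the ideals $I_k$ gives
\[ p^*\simeq i_*+\sum_{k=1}^{n-1}(\mathrm{id}_Z\times\nu_k)_*\circ(-\boxtimes\cB_k). \]
The $k$-th summand factors through $\KK_S(Z\times A_k)$, which is negligible by \eqref{eq:strata}. Hence $p^*$ is an equivalence modulo transfers as well.
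\end{proof}

\subsection{Passing to the maximal split quotient}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $r$ be the rank of $\Lambda$. Let $P\cong\ZZ[G]^r$ be the group of functions $G\to\Lambda$, with $G$ acting by left translation on the source. The map $\lambda\mapsto(g\mapsto g^{-1}\lambda)$ embeds $\Lambda$ equivariantly in $P$, and evaluation at $1$ splits it as a map of abelian groups. We obtain dual exact sequences of $G$-lattices and of tori
\[ 0\to\Lambda\to P\to Q\to0,\qquad 1\to S\to R^r\to T\to1. \]
Write $\bar m\in Q$ for the image of $m\in P$. The inclusion $P^G\subseteq P$ is dual to the product of norms $R^r\to\Gm^r$. Applying Proposition~\ref{prop:norm} to one factor at a time, we find that pullback
\begin{equation}\label{eq:norms}
\KK_S(\Gm^r)\longrightarrow\KK_S(R^r)\simeq\KGL^T
\end{equation}
is an equivalence modulo transfers. The identification on the right is descent along the $S$-torsor $R^r\to T$.

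We compute the source of \eqref{eq:norms}. An $S$-equivariant quasi-coherent sheaf on $X\times\Gm^r$ is a $Q$-graded module $\cM=\bigoplus_q\cM_q$ over $\cO_{X_E}[P^G]$ with a compatible semilinear $G$-action. Equivalently, it is a $Q$-graded quasi-coherent $\cO_{X_E}$-module with a semilinear action of the group $G\times P^G$. This group permutes the homogeneous pieces through its action
\[ (g,m)\cdot q=gq+\bar m \]
on $Q$. Such a module is freely specified by one piece $\cM_q$ for each orbit, together with the action of the stabilizer of $q$ on that piece.

Suppose that $(g,m)$ fixes $q$. Then $g^jq=q-j\bar m$ for all $j$, so $\bar m=0$ because $g$ has finite order and $Q$ is torsion-free. The stabilizer of $q$ is therefore $G_q\times\Lambda_0$, where $G_q$ is its stabilizer in $G$. By Galois descent, $\cM_q$ with this action is a quasi-coherent sheaf on $X\times T_0\times\Spec E^{G_q}$. The module $\cM$ is coherent exactly when these sheaves are coherent and almost all of them vanish. The decomposition is $\Perf(X)$-linear and compatible with pullback in $X$. It gives
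\[ \KK_S(\Gm^r)\simeq\bigoplus_q\KK(T_0\times\Spec E^{G_q}), \]
where $q$ runs over representatives of the orbits.

The summands with $G_q\ne G$ are negligible by Lemma~\ref{lem:negligible}(2). The others are copies of $\KGL^{T_0}$, indexed by the cokernel of $P^G\to Q^G$. Since $H^1(G,P)=0$, this cokernel is $H^1(G,\Lambda)$. Here $q\in Q^G$ corresponds to the class $\xi$ of the $\Lambda$-torsor $P_q=\{m\in P:\bar m=q\}$.

Finally, we restrict \eqref{eq:norms} to the summand of such a $q$. A sheaf $\cA$ on $X\times T_0$ corresponds to the module $\cA_E\otimes_{E[\Lambda_0]}E[P^G]$, with $\cA_E$ placed in degree $q$. Pullback to $X\times R^r$ replaces $E[P^G]$ by $E[P]$, and descent to $X\times T$ takes the part of degree zero. The result is
\[ \cA_E\otimes_{E[\Lambda_0]}E[P_{-q}], \]
which descends to $\rho^*\cA\otimes\cL_{-\xi}$. So, after reindexing by $\xi\mapsto-\xi$, the map $\beta$ is the restriction of \eqref{eq:norms} to a summand with negligible complement. It is therefore an equivalence modulo transfers.
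\end{proof}

\section{The equivariant statement}\label{sec:equivariant}

We now pass from $\SH(F)$ to genuine $G$-spectra, and then illustrate the proof in rank one.

\subsection{From motivic to equivariant spectra}

The Galois correspondence extends to a colimit-preserving symmetric monoidal functor
\[ C\colon\Sp_G\longrightarrow\SH(F), \]
with an equivalence $C\Sigma^\infty_+Y\simeq\Sigma^\infty_+cY$ that is natural and symmetric monoidal in the $G$-space $Y$. This is \cite[Prop.~10.6]{BH21}; for perfect fields it goes back to \cite{HO16}. The functor exists also for the absolute Galois group, and its version for a finite quotient is obtained by composing with inflation. Let $U$ be the lax symmetric monoidal right adjoint of $C$. As in \cite{BCJR}, we define $K_G(X)=U(\KGL^X)$ for $X\in\Sm_F$.

\begin{thm}\label{thm:equivariant}
Let $G$ be either $\Gal(E/F)$ or the absolute Galois group of $F$. There is an equivalence of commutative $K_G(F)$-algebras
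\[ K_G(F)\otimes\Sigma^\infty_+\fT\xrightarrow{\ \sim\ }K_G(T), \]
natural in $T$. On $G$-fixed points it induces an isomorphism of graded rings $H_*^G(\fT;K_G(F))\cong K_*(T)$.
\end{thm}

\begin{proof}
Consider the natural maps of commutative $K_G(F)$-algebras
\[ U(\KGL)\otimes\Sigma^\infty_+\fT\longrightarrow U(\KGL\otimes C\Sigma^\infty_+\fT)\simeq U(\KGL[B\Lambda])\xrightarrow{U(\Four_T)}U(\KGL^T). \]
The middle equivalence is Lemma~\ref{lem:mirror}, and the last map is an equivalence by Theorem~\ref{thm:main}.

The first map is the projection map of the adjunction $C\dashv U$. The projection map $U(M)\otimes Y\to U(M\otimes CY)$ is an equivalence whenever $Y$ is dualizable, since maps from any $A$ into either side are identified with maps $C(A\otimes Y^\vee)\to M$. This applies to $Y=\Sigma^\infty_+\fT$, because $\fT$ is a finite $\Gal(E/F)$-CW complex and inflation preserves dualizable objects.
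\end{proof}

\subsection{Rank one}

Let $E/F$ be a separable quadratic extension, and let $T$ be the kernel of the norm $R\to\Gm$. Then $\Lambda$ is the sign representation, $T_0$ is trivial, and $\fT$ is a circle with a reflection. This circle has two fixed points and one free orbit of $1$-cells. Theorem~\ref{thm:equivariant} therefore gives a cofiber sequence
\[ K(E)\longrightarrow K(F)\oplus K(F)\longrightarrow K(T), \]
which in characteristic different from $2$ is a case of Swan's computation \cite{Swa85}; see \cite[\S5.3]{BCJR}.

In the proof of Proposition~\ref{prop:key} we have $P=\ZZ[G]$ and $Q=\ZZ$, and $S=\Gm$ acts on the target of the norm with weight $2$. The quotient stack is $B\mu_2$. Its $K$-theory is $K(F)\oplus K(F)$, with one summand for each fixed point of the reflection. The free $1$-cell, which contributes $K(E)$, is the part discarded modulo transfers.

\end{document}
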